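\documentclass[12pt, twoside, leqno]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{tw}{Theorem}
\newtheorem{lem}[tw]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[tw]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wh}{\widehat}

\title{An elementary construction of uncountable\\ Wiener--Pitt sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of two theorems of Ohrysko and Wojciechowski. There is
a Cantor set such that every measure on the circle with Fourier coefficients
in this set has a natural spectrum, and for continuous measures there is an
open set, accumulating at $0$, with the same property. The proof uses only
textbook results.
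\end{abstract}

\section{Introduction}

We work in the Banach algebra $M(\T)$ of complex Borel measures on
$\T=\{z\in\C:|z|=1\}$, with convolution as the product, and we put
$\wh\mu(n)=\int z^{-n}\,d\mu$. The spectrum $\sigma(\mu)$ always contains
$\overline{\wh\mu(\Z)}$. It can be strictly larger, which is the
\textit{Wiener--Pitt phenomenon} (see \cite{WP}, and \cite{G} for a short
proof). When the two sets coincide, $\mu$ is said to have a \textit{natural
spectrum} (cf. \cite{Z}).

Ohrysko and Wojciechowski \cite{OW} call a compact set $K\subset\C$ a
\textit{Wiener--Pitt set} if the inclusion $\wh\mu(\Z)\subset K$ forces the
spectrum of $\mu$ to be natural. Every finite set has this property, because
a polynomial vanishing on $\wh\mu(\Z)$ annihilates $\mu$. The two main
theorems of \cite{OW} go much further, and our purpose is to prove them by
elementary means. The first concerns continuous measures.

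\begin{tw}\label{open}
There is an open set $U\subset\C$ such that $0\in\overline U$ and
$\sigma(\mu)=\overline{\wh\mu(\Z)}$ for all continuous $\mu\in M(\T)$
satisfying $\wh\mu(\Z)\subset U\cup\{0\}$.
\end{tw}

The second puts no restriction on the measure.

\begin{tw}\label{cantor}
There is a set $K\subset\C$, containing $0$ and homeomorphic to the Cantor
set, such that $\sigma(\mu)=\overline{\wh\mu(\Z)}$ for all $\mu\in M(\T)$
satisfying $\wh\mu(\Z)\subset K$.
\end{tw}

For any positive sequence $(s_n)$ which decreases fast enough, we shall see
that one can take for $U$ the union of the discs with centres $\pm s_n$ and
radii $2s_{n+1}$, and for $K$ the set of subsums of $\sum s_n$.

The proof in \cite{OW} runs a dyadic induction over families of compact sets
and quotes four substantial results. These are the solution of the Littlewood
conjecture \cite{Ko,MPS}, the Bo\.zejko--Pe{\l}czy\'nski approximation
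theorem \cite{BP}, a theorem on gaps in the range of $\wh\mu$
\cite[Theorem 1.4.1]{GM}, and Zafran's theorem \cite{Z}. The simplest related
argument known to us is due to Ohrysko, Sanders and Wojciechowski
\cite[Section 2]{OSW1}. It treats continuous measures of norm at most one
with coefficients in a fixed null sequence, and it takes the gap theorem and
the Bo\.zejko--Pe{\l}czy\'nski theorem as given. The rest of \cite{OSW1}, and
\cite{OSW2}, deal with countable sets of values on other compact groups.

We need none of these four results. Their place is taken by two observations.
First, a measure with many large Fourier coefficients loses a definite part
of its norm when it is multiplied by a suitable factor $1+cz^d$. Since this
cannot go on for long, a wide gap in the range of $|\wh\mu|$ limits the
number of large coefficients. Second, if $f$ is the sum of the corresponding
terms of the Fourier series, then $\|f\|_1$ can be estimated by testing $\mu$
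against a fixed polynomial in $f$ and $\overline f$.

Both observations are proved in Section 2. In Section 3 we deduce that a
continuous measure with coefficients in $U\cup\{0\}$ has an absolutely
continuous convolution cube. The telescoping argument used there comes from
\cite{OW}, and we follow its streamlined form in \cite{OSW1}. Section 4 deals
with the discrete part of a measure. Section 5 completes the proofs, passing
from Theorem \ref{open} to Theorem \ref{cantor} through the difference set
$K-K$, as in \cite{OW}.

\section{Preparatory lemmas}

Let $\N=\{1,2,\dots\}$ and let $m$ be the normalized Lebesgue measure on
$\T$. We regard $L^1(\T)$ as a closed ideal of $M(\T)$. We write $M_c(\T)$
for the set of continuous measures, and $h\mu$ for the measure with density
$h$ with respect to $\mu$. Thus $\wh{z^d\mu}(n)=\wh\mu(n-d)$. For a
trigonometric polynomial $f$ we put $\|f\|_A=\sum|\wh f(n)|$. This norm is
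submultiplicative for pointwise products, and
$\|f\|_1\le\|f\|_\infty\le\|f\|_A=\|\overline f\|_A$.

Besides basic Gelfand theory and the Stone--Weierstrass theorem, we use two
classical facts. For the first see \cite[Chapter I, Section 7]{Ka}.

\begin{tw}[Wiener]\label{wiener}
If $\mu\in M_c(\T)$, then
$\frac1{2T+1}\sum_{|n|\le T}|\wh\mu(n)|^2\to0$ as $T\to\infty$. In
particular, $\{n:|\wh\mu(n)|\ge\varepsilon\}$ has density zero for every
$\varepsilon>0$.
\end{tw}

The second expresses the density of $\Z$ in its Bohr compactification
\cite[Section 1.8]{R}. By compactness, finitely many integer translates of a
nonempty open subset cover that group.

\begin{tw}[Kronecker]\label{kronecker}
Let $\chi:\T\to\T$ be a homomorphism, not necessarily continuous, let
$F\subset\T$ be finite and let $\varepsilon>0$. Then finitely many translates
of the set $\{n\in\Z:|t^{-n}-\chi(t)|<\varepsilon\text{ for all }t\in F\}$
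cover $\Z$. In particular, this set has positive lower density.
\end{tw}

Our first lemma lowers the norm of a measure, while keeping the frequency $d$
outside a prescribed set.

\begin{lem}\label{step}
Let $\|\nu\|\le1$, let $b>0$ and let $B\subset\N$ be finite. Suppose that
$|\wh\nu(n)|\ge b$ for at least $2b^{-2}(2\#B+1)$ integers $n$. Then there
are $d\in\N\setminus B$ and $c\in\C$ with $|c|\le1$ such that
\[
\|(1+cz^d)\nu\|\le\|\nu\|-b^4/8 .
\]
\end{lem}

\begin{proof}
Take a set $S$ of $r\ge2b^{-2}(2\#B+1)$ such integers. Put
$g=\sum_{n\in S}u_nz^{-n}$, where $|u_n|=1$ and $u_n\wh\nu(n)\ge b$. The
numbers $\gamma(d)=\int z^d\,d|\nu|$ satisfy $|\gamma(-d)|=|\gamma(d)|\le1$,
and the Cauchy--Schwarz inequality gives
\[
b^2r^2\le\Big|\int g\,d\nu\Big|^2\le\int|g|^2\,d|\nu|
\le\sum_{n,n'\in S}|\gamma(n-n')| .
\]
At most $r(2\#B+1)\le b^2r^2/2$ pairs have $|n-n'|\in B\cup\{0\}$. Hence
$|\gamma(d)|\ge b^2/2$ for some $d\in\N\setminus B$. Let
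$c=-\overline{\gamma(d)}$. Integrating the inequality
\[
|1+w|\le\tfrac12\big(1+|1+w|^2\big)=1+\operatorname{Re}w+\tfrac12|w|^2
\]
with $w=cz^d$ against $|\nu|$, we obtain
\[
\|(1+cz^d)\nu\|\le\|\nu\|-|c|^2+\tfrac12|c|^2\le\|\nu\|-b^4/8 .\qedhere
\]
\end{proof}

\begin{de}
For $0<\eta<a$ we write $\mu\in G(\eta,a)$ if $\mu\in M_c(\T)$,
$\|\mu\|\le1$, and no Fourier coefficient of $\mu$ has modulus in the open
interval $(\eta,a)$.
\end{de}

The next statement is the gap theorem \cite[Theorem 1.4.1]{GM} for the
circle, without its explicit constants (see also \cite{DK,RW}). We obtain it
by iterating Lemma \ref{step}. The idea of using the order of $\Z$ to keep
unwanted frequencies away from the large coefficients belongs to Cohen
\cite{C} and Davenport \cite{D}, and one-sided damping factors also appear in
\cite{MPS}.

\begin{lem}\label{count}
For every $a\in(0,1)$ there are $N(a)\in\N$ and $\eta_0\in(0,a)$ such that,
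for $\mu\in G(\eta_0,a)$, the set $E=\{n:|\wh\mu(n)|\ge a\}$ has fewer than
$N(a)$ elements.
\end{lem}

\begin{proof}
Put $b=a/2$, fix an integer $k>8b^{-4}$ and let $\eta_0=2^{-k}b$. Define
\[
N_k=1,\qquad N_j=\lceil2^{k+2}b^{-2}\rceil N_{j+1}^2\quad(0\le j<k),
\qquad N(a)=N_0 .
\]
Suppose that $E$ has at least $N_0$ elements. Starting from $\nu_0=\mu$, we
shall apply Lemma \ref{step} $k$ times to obtain measures
\[
\nu_j=(1+c_1z^{d_1})\cdots(1+c_jz^{d_j})\,\mu,\qquad\|\nu_j\|\le1-jb^4/8,
\]
with $d_i\in\N$ and $|c_i|\le1$. For $j=k$ this is absurd.

Assume that $\nu_j$ has been constructed and $j<k$. Let $D_j$ be the set of
the sums $\sum_{i\in I}d_i$ with $I\subset\{1,\dots,j\}$, so that $0\in D_j$
and $\#D_j\le2^j$. Put
\[
E_j=\{n\in E: n-s\notin E\text{ for all }s\in D_j\setminus\{0\}\}.
\]
Expanding the product shows that, for $n\in E_j$, the number $\wh{\nu_j}(n)$
is the sum of $\wh\mu(n)$ and $2^j-1$ terms of modulus at most $\eta_0$.
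Therefore
\begin{equation}\label{large}
|\wh{\nu_j}(n)|\ge a-2^k\eta_0=b\qquad\text{for }n\in E_j .
\end{equation}
It remains to keep $E_j$ large enough for the next application of Lemma
\ref{step}.

\textit{Case 1: $E$ is infinite.} By Theorem \ref{wiener}, $E$ has density
zero. So infinitely many of the gaps between its consecutive elements are
longer than $\max D_j$. The right endpoints of these gaps belong to $E_j$,
which is thus infinite. By \eqref{large}, Lemma \ref{step} applies to $\nu_j$
with $B=\emptyset$.

\textit{Case 2: $E$ is finite.} Let $S_j$ consist of the $N_j$ smallest
elements of $E$. We carry along the additional hypothesis $S_j\subset E_j$,
which holds for $j=0$ because $E_0=E$. Put
\[
B=\N\cap\{n-n'-s:\ n,n'\in S_{j+1},\ s\in D_j\}.
\]
Then $2\#B+1\le2^{k+1}N_{j+1}^2$, so $N_j\ge2b^{-2}(2\#B+1)$. By
\eqref{large}, Lemma \ref{step} applies to $\nu_j$ and gives $c_{j+1}$ and
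$d_{j+1}\notin B$.

To check that $S_{j+1}\subset E_{j+1}$, take $n\in S_{j+1}$. Since
$n\in S_j\subset E_j$ and $D_{j+1}=D_j\cup(D_j+d_{j+1})$, we only have to
show that $n'=n-s-d_{j+1}\notin E$ for $s\in D_j$. If $n'$ were in $E$, it
would be in $S_{j+1}$, because $n'<n$. Then $d_{j+1}=n-n'-s$ would lie in
$B$, contrary to its choice.
\end{proof}

Now we bound the norm of the part of $\mu$ lying above the gap. Such bounds
are derived in \cite[Lemma 9]{OW} and \cite{OSW1} from the
Bo\.zejko--Pe{\l}czy\'nski theorem. We use polynomial approximation instead,
a device familiar from proofs of the dense model theorem (cf. \cite{Go}).

\begin{lem}\label{trunc}
For every $a\in(0,1)$ there is $\eta(a)\in(0,a)$ such that, for
$\mu\in G(\eta(a),a)$, the sum
\[
f=\sum_{|\wh\mu(n)|\ge a}\wh\mu(n)z^n
\]
has fewer than $N(a)$ terms and satisfies $\|f\|_1\le4$.
\end{lem}

\begin{proof}
Let $N=N(a)$ and $\eta_0$ be as in Lemma \ref{count}. By the
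Stone--Weierstrass theorem there is a polynomial
$p(w)=\sum p_{ij}w^i\overline w^{\,j}$ which differs from
$\overline w/(1+|w|)$ by at most $1/(N+1)$ on the disc $|w|\le N$. On this
disc
\[
|p(w)|\le1\qquad\text{and}\qquad\big|wp(w)-|w|\big|\le2 .
\]
Put $C=1+\sum|p_{ij}|N^{i+j}$ and $\eta(a)=\min(\eta_0,1/C)$.

If $\mu\in G(\eta(a),a)$, then $f$ has fewer than $N$ terms by Lemma
\ref{count}, so $\|f\|_\infty\le\|f\|_A\le N$. Hence the trigonometric
polynomial $h=p\circ f$ satisfies $\|h\|_\infty\le1$ and $\|h\|_A\le C$. As
$|\wh f-\wh\mu|\le\eta(a)$ on $\Z$, we get
\[
\|f\|_1\le2+\Big|\int hf\,dm\Big|
\le2+\Big|\int h\,d\mu\Big|+\eta(a)\|h\|_A\le4 .\qedhere
\]
\end{proof}

\section{The case of $M_c(\T)$}

From now on we fix any sequence $(s_n)$ such that
\begin{equation}\label{seq}
0<s_1\le\tfrac12,\qquad
0<s_{n+1}\le\min\Big(\tfrac12\eta(s_n^2),\ \frac1{N(s_n^2)}\Big).
\end{equation}
Since $\eta(a)<a$, we have $s_{n+1}<s_n^2/2\le s_n/4$. Put
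\[
U_n=\{w\in\C:|w-s_n|<2s_{n+1}\ \text{or}\ |w+s_n|<2s_{n+1}\},\qquad
U=\bigcup_{n=1}^\infty U_n .
\]
For $w\in U_n$ we have $s_n/2<|w|<2s_n$. In particular, the sets $U_n$ are
pairwise disjoint and do not contain $0$.

\begin{tw}\label{cube}
If $\mu\in M_c(\T)$ and $\wh\mu(\Z)\subset U\cup\{0\}$, then
$\mu^{*3}=\mu*\mu*\mu\in L^1(\T)$.
\end{tw}

\begin{proof}
Let $M=1+\|\mu\|$ and
$\Lambda_n=\{l\in\Z:\wh\mu(l)\in U_1\cup\dots\cup U_n\}$. Then
$|\wh\mu|>s_n/2$ on $\Lambda_n$, while $|\wh\mu|<2s_{n+1}\le\eta(s_n^2)$
outside $\Lambda_n$. As soon as $s_n\le1/(2M)$, the measure $\mu/M$ therefore
belongs to $G(\eta(s_n^2),s_n^2)$, and its coefficients of modulus at least
$s_n^2$ are exactly those indexed by $\Lambda_n$. By Lemma \ref{trunc} and
\eqref{seq}, for all large $n$,
\begin{equation}\label{bounds}
\#\Lambda_n\le\frac1{s_{n+1}}\qquad\text{and}\qquad\|F_n\|_1\le4M,
\quad\text{where }F_n=\sum_{l\in\Lambda_n}\wh\mu(l)z^l .
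\end{equation}
The sets $\Lambda_n$ increase, so all of them are finite. Put $F_0=0$ and
$f_n=F_n-F_{n-1}$. Each nonzero coefficient $w$ of $f_n$ lies in $U_n$, whence
\[
|w^3-s_n^2w|=|w|\,|w-s_n|\,|w+s_n|\le2s_n\cdot2s_{n+1}\cdot3s_n .
\]
Together with \eqref{bounds} this gives, for all large $n$,
\[
\|f_n^{*3}\|_1\le s_n^2\|f_n\|_1+\|f_n^{*3}-s_n^2f_n\|_A\le(8M+12)s_n^2 .
\]
Thus $\sum f_n^{*3}$ converges in $L^1(\T)$. The supports of the $\wh{f_n}$
partition the support of $\wh\mu$, so the $l$-th Fourier coefficient of the
sum is $\wh\mu(l)^3$. Hence the sum is $\mu^{*3}$.
\end{proof}

\section{Reduction to the case of $M_c(\T)$}

We write $\mu=\mu_c+\mu_d$ for the decomposition of a measure into its
continuous and discrete parts. By a \textit{character} we mean a nonzero
multiplicative linear functional $\varphi$ on $M(\T)$. Characters have norm
one, and $\sigma(\mu)$ is the set of their values at $\mu$.

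The following lemma combines two known facts, the naturality of the spectra
of discrete measures and an inclusion due to Glicksberg and Wik \cite{GW}.
One argument gives both.

\begin{lem}\label{discrete}
For every $\mu\in M(\T)$ and every character $\varphi$ we have
$\varphi(\mu_d)\in\overline{\wh\mu(\Z)}$. In particular,
$\wh{\mu_d}(\Z)\subset\overline{\wh\mu(\Z)}$.
\end{lem}

\begin{proof}
The function $\chi(t)=\varphi(\delta_t)$ is a homomorphism from $\T$ to
$\C\setminus\{0\}$. It is bounded, so it takes values in $\T$. If
$\mu_d=\sum a_t\delta_t$, then
\[
\wh{\mu_d}(n)-\varphi(\mu_d)=\sum a_t\big(t^{-n}-\chi(t)\big).
\]
Fix $\varepsilon>0$ and apply Theorem \ref{kronecker} to a finite set $F$
with $\sum_{t\notin F}|a_t|<\varepsilon/4$. We see that
$|\wh{\mu_d}(n)-\varphi(\mu_d)|<\varepsilon$ on a set of positive lower
density. By Theorem \ref{wiener}, this set contains an $n$ with
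$|\wh{\mu_c}(n)|<\varepsilon$. For such $n$ we have
$|\wh\mu(n)-\varphi(\mu_d)|<2\varepsilon$.
\end{proof}

\begin{lem}\label{natural}
If $\mu_c^{*3}\in L^1(\T)$, then $\mu$ has a natural spectrum.
\end{lem}

\begin{proof}
Let $\varphi$ be a character. If $\varphi(z^n)\ne0$ for some $n$, then the
identity $\mu*z^n=\wh\mu(n)z^n$ gives $\varphi(\mu)=\wh\mu(n)$. Otherwise
$\varphi$ vanishes on the trigonometric polynomials, and hence on $L^1(\T)$.
Then $\varphi(\mu_c)^3=0$, so
$\varphi(\mu)=\varphi(\mu_d)\in\overline{\wh\mu(\Z)}$ by Lemma
\ref{discrete}.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{open}]
The set $U$ of Section 3 is open, and $0\in\overline U$ because $s_n\to0$. If
$\mu$ is continuous and $\wh\mu(\Z)\subset U\cup\{0\}$, then its spectrum is
natural by Theorem \ref{cube} and Lemma \ref{natural}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cantor}]
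Let
\[
K=\Big\{\sum_{n=1}^\infty x_ns_n:\ x_n\in\{0,1\}\Big\}.
\]
Clearly $0\in K$. We have $\sum_{j>n}s_j\le\frac43s_{n+1}<2s_{n+1}$. So if
two sequences of digits first differ at the place $n$, the difference of
their sums lies in $U_n$. It follows that the continuous map
$(x_n)\mapsto\sum x_ns_n$ is injective, hence a homeomorphism of
$\{0,1\}^\N$ onto $K$, and that
\[
K-K\subset U\cup\{0\}.
\]
Suppose that $\wh\mu(\Z)\subset K$. Since $K$ is closed, Lemma \ref{discrete}
gives $\wh{\mu_d}(\Z)\subset K$. Consequently
$\wh{\mu_c}(\Z)\subset K-K\subset U\cup\{0\}$. By Theorem \ref{cube},
$\mu_c^{*3}\in L^1(\T)$, and Lemma \ref{natural} completes the proof.
\end{proof}

\section{Final remarks}

\begin{enumerate}
\item Theorem \ref{open} also holds for the open set $U^+$ formed by the
discs centred at the points $+s_n$ alone. For this set already
$\mu*\mu\in L^1(\T)$. Indeed, in the proof of Theorem \ref{cube} we then have
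$|w^2-s_nw|\le4s_ns_{n+1}$, and so $\|f_n*f_n\|_1\le(8M+4)s_n$ for large $n$.

\item The proof of Theorem \ref{cantor} shows that every compact set $X$ with
$X-X\subset U\cup\{0\}$ is a Wiener--Pitt set. For example, in the definition
of $K$ each $s_n$ may be replaced by any complex number within $s_{n+1}/3$ of
it.

\item Our sets differ from those of \cite{OW}, and we do not reprove the
example of a singular measure given in Section 6 of that paper. Singular
measures do occur for our sets as well. By a theorem of Ohrysko
\cite[Theorem 1.1]{O}, for any sequence $(s_n)$ strictly decreasing to $0$
there is a nonzero continuous singular measure whose coefficients lie in
$\{0,s_1,s_2,\dots\}$. This set is contained in both $K$ and $U^+\cup\{0\}$.

\item We have made no attempt to optimize the decay required in \eqref{seq}.
The bound $N(a)$ is much weaker than those which follow from \cite{GM} or
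from the Littlewood conjecture, but only its independence of $\mu$ matters
here.
\end{enumerate}

\end{document}
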